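\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the sharp bounds on Rudin--Shapiro polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 Balister proved, with the help of a computer, that the sum $P_{<n}(z)$ of the first
 $n\ge1$ terms of the Rudin--Shapiro series has modulus at most $\sqrt{6n-2}-1$ on the
 unit circle. We give a short proof that uses only the recursion for the coefficients
 and Bessel's inequality, with no numerical work. The same argument gives
 $|P_{<n}(z)-P_{<m}(z)|\le\sqrt{10(n-m)}-2$ for $n>m\ge0$ and $|z|=1$, a slightly
 stronger form of his other computer assisted bound.
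\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

The Rudin--Shapiro sequence is the sequence of signs $a_0,a_1,\dots$ determined by
\begin{equation}\label{e:sequence}
 a_0=1,\qquad a_{2j}=a_j,\qquad a_{2j+1}=(-1)^ja_j.
\end{equation}
For integers $n\ge m\ge0$ put
\[
 P_{[m,n)}(z):=\sum_{j=m}^{n-1}a_jz^j\qquad\text{and}\qquad P_{<n}(z):=P_{[0,n)}(z).
\]
When $n$ is a power of two, $P_{<n}$ is the classical polynomial of Golay~\cite{G49},
Shapiro~\cite{S52} and Rudin~\cite{R59} (see~\cite{B73} for this description of its
coefficients), and the parallelogram law bounds it by $\sqrt{2n}$ on the unit circle.

For general $n$, Shapiro obtained the bound $(2+\sqrt2)\sqrt n$, and Saffari~\cite{S86}
outlined how to reduce this by a factor $\sqrt{3/5}$. At the single point $z=1$,
Brillhart and Morton~\cite{BM78} found the optimal constant to be $\sqrt6$. The conjecture
that this constant works on the whole circle is recorded in~\cite{M17}; an apparently
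unpublished proof is attributed to Saffari in~\cite{A95}. Balister~\cite[Theorem~1]{B19}
settled the conjecture with the following inequality, in which equality holds for $z=1$
and $n=(2\cdot4^k+1)/3$.

\begin{theorem}[Balister]\label{t:initial}
 If\/ $n\ge1$ and\/ $|z|=1$, then\/ $|P_{<n}(z)|\le\sqrt{6n-2}-1$.
\end{theorem}

Montgomery~\cite{M17} had also conjectured that $|P_{[m,n)}(z)|\le3\sqrt{n-m}$.
Balister showed that the correct bound is $\sqrt{10(n-m)}$ \cite[Theorem~3]{B19}, and,
using work of Rodgers~\cite{R17}, that the constant $10$ cannot be lowered. We do not
revisit the latter statement, but we obtain the upper bound with a small gain.

\begin{theorem}\label{t:interval}
 If\/ $n>m\ge0$ and\/ $|z|=1$, then\/ $|P_{[m,n)}(z)|\le\sqrt{10(n-m)}-2$.
\end{theorem}

Both upper bounds in~\cite{B19} depend on a computer. The first is proved by induction
near the extremal values of $n$, while the other values are handled by two tables of
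numerically evaluated norms and a direct check of a range of small cases. The second
needs a machine subdivision of two planar regions. We know of no other available proof
of either bound.

We keep two ideas from~\cite{B19}: the polynomial is cut into dyadic blocks, as it already
was by Shapiro, and its size is measured by $|P(z)|^2+|P(-z)|^2$. The difference is that we
never add blocks by the triangle inequality. We fix $z$, expand the square, and bound the
cross term by means of one monotone quantity (Lemma~\ref{l:monotone}). Each new block
then increases the squared norm by at most three times its length in
Theorem~\ref{t:initial}, and five times its length in Theorem~\ref{t:interval}.

Section~\ref{s:blocks} contains the estimate for the cross term. Theorems~\ref{t:initial}
and~\ref{t:interval} are deduced from it in Sections~\ref{s:initial} and~\ref{s:interval}
respectively. No result from the literature is assumed.

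\section{Dyadic blocks}\label{s:blocks}

Fix $z$ with $|z|=1$. We regard $\C^2$ as the Euclidean space $\R^4$, with norm
$\|\cdot\|$ and \emph{real} inner product $\ip{\cdot}{\cdot}$. Let $e_j=(1,0)$ for even
$j$ and $e_j=(0,1)$ for odd~$j$, and define
\[
 v[m,n)=v_z[m,n):=\sum_{j=m}^{n-1}a_jz^je_j\in\C^2.
\]
The coordinates of $v[m,n)$ are the even and odd parts of $P_{[m,n)}(z)$, so their sum is
$P_{[m,n)}(z)$. Note that the coordinate sum of any $x\in\C^2$ has modulus at most
$\sqrt2\,\|x\|$.

A \emph{block} is an interval of integers $B=[j2^k,(j+1)2^k)$ with $j,k\ge0$. Its length
is $|B|=2^k$, and it is \emph{even} or \emph{odd} according to the parity of~$j$. Our
first lemma is the usual parallelogram argument, in essentially the form used
in \cite[Section~2]{B19} and~\cite{R17}.

\begin{lemma}\label{l:orth}
 Every block\/ $B$ satisfies\/ $\|v(B)\|^2=|B|$. If\/ $B$ and\/ $C$ are blocks of equal
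 length and opposite parity, then\/ $\ip{v(B)}{v(C)}=0$.
\end{lemma}
\begin{proof}
For blocks of length $1$ both claims are clear, for every $z$ on the unit circle.
By~\eqref{e:sequence},
\[
 v_z[2m,2n)=\begin{pmatrix}1&1\\z&-z\end{pmatrix}v_{z^2}[m,n).
\]
The matrix is $\sqrt2$ times a unitary matrix, so it doubles all inner products.
Induction on the length completes the proof.
\end{proof}

Given $\xi\in\C^2$, let $s_n:=\ip{\xi}{v[0,n)}$, and for a block $B=[l,r)$ define
\begin{align*}
 h(B)&:=\max\big\{|B|\,\|\xi\|^2-\ip{\xi}{v(B)}^2,\ \tfrac12|B|\,\|\xi\|^2\big\}^{1/2},\\
 \Phi(B)&:=\max\{s_l,s_r\}+h(B).
\end{align*}
The next lemma shows that the sequence $s_n$ cannot rise above $\Phi(B)$ inside~$B$.%
\footnote{By Lemma~\ref{l:orth}, halving a block replaces a chord of the path
$n\mapsto v[0,n)$ by the two legs of an isosceles right triangle. In the plane this is
how L\'evy's curve~\cite{L38} is built, as well as the paperfolding curves that Mend\`es
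France and Tenenbaum~\cite{MT81} connected with the Rudin--Shapiro sequence. The formula
for $\Phi$ was suggested by the octagonal convex hull of L\'evy's curve.}

\begin{lemma}\label{l:monotone}
 If\/ $B'\subseteq B$ are blocks, then\/ $\Phi(B')\le\Phi(B)$.
\end{lemma}
\begin{proof}
It suffices to treat the case when $B'$ is one of the two halves $[l,c)$, $[c,r)$ of
$B=[l,r)$. We may assume $\xi\ne0$, and rescale $\xi$ so that $|B|\,\|\xi\|^2=2$. Then
$h(B')\le1\le h(B)$, which proves the claim if $s_c\le\max\{s_l,s_r\}$.

Otherwise the numbers $s_c-s_l$ and $s_c-s_r$ are both positive. Call them
$\alpha\ge\beta>0$, so that
\[
 s_c=\max\{s_l,s_r\}+\beta\qquad\text{and}\qquad|\ip{\xi}{v(B)}|=\alpha-\beta.
\]
By Lemma~\ref{l:orth}, the vectors $v[l,c)$ and $v[c,r)$ are orthogonal and have squared
norm $|B|/2$, so Bessel's inequality gives $\alpha^2+\beta^2\le1$. Thus
$\gamma:=\sqrt{1-\beta^2}$ satisfies $\gamma\ge\alpha\ge\beta$, and in particular
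$\gamma^2\ge\frac12$. It follows that
\begin{align*}
 h(B')^2&\le\max\{1-\beta^2,\tfrac12\}=\gamma^2,\\
 h(B)^2&\ge2-(\alpha-\beta)^2\ge2-(\gamma-\beta)^2=(\gamma+\beta)^2.
\end{align*}
Therefore $\Phi(B')=s_c+h(B')\le\max\{s_l,s_r\}+\beta+\gamma\le\Phi(B)$.
\end{proof}

The resulting estimate leaves room for an extra unit vector, and this is what produces the
terms $-1$ and $-2$ in the theorems.

\begin{lemma}\label{l:cross}
 Let\/ $B=[l,r)$ be a block, let\/ $l<n\le r$, and let\/ $\omega\in\C$ have modulus\/~$1$.
 Then for every\/ $\xi\in\C^2$, both
 \[
  \ip{\xi}{v[l,n)+\omega e_n}\qquad\text{and}\qquad\ip{\xi}{v[n,r)+\omega e_n}
 \]
 are at most\/ $|\ip{\xi}{v(B)}|+h(B)$.
\end{lemma}
\begin{proof}
Let $B'=[n-1,n)\subseteq B$. The vectors $v(B')$ and $\omega e_n$ are orthonormal, so
$\ip{\xi}{\omega e_n}\le h(B')$ by Bessel's inequality. By Lemma~\ref{l:monotone},
\[
 s_n+\ip{\xi}{\omega e_n}\le\Phi(B')\le\Phi(B)=\max\{s_l,s_r\}+h(B).
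\]
Subtracting $s_l$ gives the first bound, as $s_r-s_l=\ip{\xi}{v(B)}$. For the second,
replace $\xi$ and $\omega$ by $-\xi$ and $-\omega$, which does not change $h(B)$. This
yields $-s_n+\ip{\xi}{\omega e_n}\le\max\{-s_l,-s_r\}+h(B)$, to which we add~$s_r$.
\end{proof}

\section{Proof of Theorem~\ref{t:initial}}\label{s:initial}

Choose $\omega$ with $|\omega|=1$ and $P_{<n}(z)=\omega|P_{<n}(z)|$. For $k\ge0$ let
$n_k$ be the largest multiple of $2^k$ that is less than~$n$, and put
\[
 x_k:=v[n_k,n)+\omega e_n.
\]
As $n_0=n-1$, we have $\|x_0\|^2=2$. We claim that
\begin{equation}\label{e:step}
 \|x_{k+1}\|^2\le\|x_k\|^2+3(n_k-n_{k+1}).
\end{equation}
This is trivial if $n_{k+1}=n_k$. If not, then $[n_{k+1},n_k)$ is an even block of length
$2^k$ and $B=[n_k,n_k+2^k)$ is an odd one. Take $\xi=v[n_{k+1},n_k)$. By
Lemma~\ref{l:orth} we have $\|\xi\|^2=2^k$ and $\ip{\xi}{v(B)}=0$, whence $h(B)=2^k$.
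Since $n_k<n\le n_k+2^k$, Lemma~\ref{l:cross} gives $\ip{\xi}{x_k}\le2^k$, and so
\[
 \|x_{k+1}\|^2=\|x_k+\xi\|^2=\|x_k\|^2+2\ip{\xi}{x_k}+\|\xi\|^2\le\|x_k\|^2+3\cdot2^k.
\]
This proves~\eqref{e:step}. Now $n_k=0$ for large $k$, so summing~\eqref{e:step} gives
\[
 \|v[0,n)+\omega e_n\|^2\le2+3(n-1)=3n-1.
\]
The vector on the left has coordinate sum $P_{<n}(z)+\omega$. Hence
\[
 |P_{<n}(z)|+1=|P_{<n}(z)+\omega|\le\sqrt{2(3n-1)}=\sqrt{6n-2}.
\]
This is Theorem~\ref{t:initial}.\qed

\section{Proof of Theorem~\ref{t:interval}}\label{s:interval}

We repeat the argument, this time adding blocks from both ends of the interval.
The case $m=0$ follows from Theorem~\ref{t:initial}, because
\[
 \big(\sqrt{6n-2}+1\big)^2=6n-1+2\sqrt{6n-2}\le10n;
\]
indeed $(4n+1)^2-4(6n-2)=(4n-2)^2+5>0$. So assume $n>m\ge1$, and choose $\omega$ with
$|\omega|=1$ and $P_{[m,n)}(z)=\omega|P_{[m,n)}(z)|$.

Define $n_k$ as before, and let $m_k$ be the smallest multiple of $2^k$ that is at
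least~$m$. Then $m_0=m\le n-1=n_0$. If $m_k<n_k$, then $[m,n)$ contains two consecutive
multiples of $2^k$, one of which is a multiple of $2^{k+1}$, and so $m_{k+1}\le n_{k+1}$.
As $n_k=0<m_k$ for large~$k$, there is a $K\ge0$ such that $m_K=n_K$ and $m_k<n_k$ for
all $k<K$. For $0\le k\le K$ put
\[
 x_k:=\big(v[m,m_k)+\omega e_m\big)+\big(v[n_k,n)+\omega e_n\big).
\]
Then $x_0=\omega e_m+a_{n-1}z^{n-1}e_{n-1}+\omega e_n$ has one coordinate of modulus $1$
and one of modulus at most~$2$, so $\|x_0\|^2\le5$.

Fix $k<K$, and consider the vector and the two blocks
\begin{gather*}
 \xi:=x_{k+1}-x_k=v[m_k,m_{k+1})+v[n_{k+1},n_k),\\
 L:=[m_k-2^k,m_k),\qquad R:=[n_k,n_k+2^k).
\end{gather*}
The interval $[m_k,m_{k+1})$ is an odd block of length $2^k$ if $L$ is even, and is empty
if $L$ is odd. Likewise $[n_{k+1},n_k)$ is an even block of length $2^k$ if $R$ is odd,
and is empty if $R$ is even. By Lemma~\ref{l:orth}, therefore,
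\[
 \|\xi\|^2=(m_{k+1}-m_k)+(n_k-n_{k+1}).
\]
Let $B$ be either $L$ or $R$, and write $p=|\ip{\xi}{v(B)}|$. We claim that
$p+h(B)\le\|\xi\|^2$. This is clear if $\xi=0$, and two cases remain.
\begin{itemize}
\item If $L$ and $R$ have the same parity, then $\xi$ comes from a single block of the
other parity. So $p=0$ and $h(B)=2^k=\|\xi\|^2$.
\item If $L$ is even and $R$ is odd, then $\xi$ is the sum of two orthogonal vectors of
squared norm $2^k$, one of which is orthogonal to $v(B)$. So $p\le2^k$ by the
Cauchy--Schwarz inequality. Hence $p^2+h(B)^2=2\cdot4^k$, and
$p+h(B)\le2\cdot2^k=\|\xi\|^2$.
\end{itemize}
Now apply the second bound of Lemma~\ref{l:cross} to $L$ at the point~$m$, and the first
bound to $R$ at the point~$n$. We obtain $\ip{\xi}{x_k}\le2\|\xi\|^2$, and so
\[
 \|x_{k+1}\|^2=\|x_k\|^2+2\ip{\xi}{x_k}+\|\xi\|^2\le\|x_k\|^2+5\|\xi\|^2.
\]
Summing over $k<K$ and using $m_K=n_K$, we find that
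\[
 \|x_K\|^2\le5+5(n_0-m_0)=5(n-m).
\]
Finally, $x_K=v[m,n)+\omega e_m+\omega e_n$ has coordinate sum $P_{[m,n)}(z)+2\omega$.
Hence $|P_{[m,n)}(z)|+2\le\sqrt2\,\|x_K\|\le\sqrt{10(n-m)}$.\qed

\end{document}
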